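\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Pluricanonical maps and large Iitaka volume]{On pluricanonical maps of varieties and pairs with large Iitaka volume}
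\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Chen--Jiang and Wang on varieties of general type with large volume to every positive Kodaira dimension and to klt pairs with rational DCC coefficients. If the Iitaka volume exceeds a constant depending only on the dimension and the coefficients, there is a fibration whose fibers have bounded Iitaka volume and determine the birational behavior of the pluricanonical maps. We deduce a sharp lifting principle for smooth varieties, klt pairs and lc pairs, without the polarization, $\epsilon$-lc and integrality hypotheses of a recent theorem of Liu. For example, on a threefold of Kodaira dimension two with large Iitaka volume, $|mK_X|$ defines the Iitaka fibration for all $m\geq 14$, and $14$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\C$.

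By \cite{HM06,Tak06,Tsu06}, there is a least integer $r_n$ such that the $m$-canonical map $\varphi_{m,X}$ of every smooth projective $n$-fold of general type is birational for all $m\geq r_n$. The \emph{lifting principle} of Chen and Liu \cite[Theorem 1.1]{CL24} says that $m\geq r_{n-1}$ suffices when $\vol(X)$ is large. It rests on an extension theorem and on the following dichotomy, which was stated by Chen and Jiang and whose proof was completed by Wang.

\begin{theorem}[{\cite[Theorem 6.8]{CJ17}, \cite[Theorem 1.2]{Wan25}}]\label{wang}
Given $n>1$ and a positive function $\lambda$, there are constants $v_1<\dots<v_{n-1}$ and $K$ such that every smooth projective $n$-fold $X$ with $\vol(X)\geq K$ has one of the following properties.
\begin{enumerate}
\item $\varphi_{m,X}$ is birational for all $m\geq2$.
\item A smooth model of $X$ has a fibration whose general fiber has dimension $1\leq k\leq n-1$, has volume at most $v_k$, and is a component of the non-klt locus of some $0\leq D\sim_\Q\varepsilon K_X$ with $\varepsilon<\lambda(k,v_k)$.
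\end{enumerate}
\end{theorem}

The closest result beyond general type is due to Liu \cite{Liu26}. He proves the dichotomy for klt pairs $(X,B)$ with a good minimal model \cite[Theorem 1.6]{Liu26}. He then obtains a lifting principle \cite[Theorems 1.3 and 1.8]{Liu26} under three restrictions. The fibers of the Iitaka fibration must carry a relative polarization of bounded volume, even when $X$ is smooth and $B=0$. The pair must be $\epsilon$-lc for a fixed $\epsilon$. Finally, for pairs, $mB$ must be integral and $m$ must be divisible by the uniform indices of all lower dimensions. In this article we prove a theorem with none of these restrictions.

We first fix some notation. For a projective lc pair $(X,B)$, let $P_m(X)$ be the number of independent sections of $\fl{m(K_X+B)}$ and $\varphi_{m,X}$ the map they define. Let $\kappa(X)=\kappa(K_X+B)$ and
$$\Ivol(X)=\limsup_{m\to\infty}\frac{\kappa(X)!\,P_m(X)}{m^{\kappa(X)}}.$$
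We say that $\varphi_{m,X}$ \emph{is the Iitaka fibration} if $P_m(X)\neq0$ and the ratios of the sections generate the function field of the Iitaka base. The \emph{index} $b(X)$ is the least $b\geq1$ such that $P_b\neq0$ on the generic fiber of the Iitaka fibration. We have $P_m(X)=0$ unless $b(X)$ divides $m$. An lc place is \emph{vertical} if it does not dominate the Iitaka base, so klt pairs have no vertical lc places. A \emph{model} of $(X,B)$ is a log resolution with suitable coefficients from
$$\Phi_{\rm st}=\{1-1/q\mid q\in\Z_{>0}\}\cup\{1\}$$
on the exceptional divisors; see Section \ref{models}. If $X$ is smooth and $B=0$, these coefficients are taken to be $0$.

\begin{theorem}\label{main}
Let $n,l$ be positive integers and $\Phi\subset[0,1]\cap\Q$ a DCC set. There is a constant $K$ with the following property. Let $(X,B)$ be a projective lc pair of dimension $n$ with coefficients in $\Phi$, with $\kappa(X)\geq1$, and without vertical lc places. Suppose that $\Ivol(X)>K$. Then, after replacing $(X,B)$ by a model, there is a fibration $f:X\to T$ with $\dim T\geq1$ whose very general fiber $(F,B|_F)$ satisfies the following.
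\begin{enumerate}
\item $\kappa(F)=\kappa(X)-\dim T$, $b(F)=b(X)$ and $\Ivol(F)\leq K$.
\item Let $m\geq2$ and $\Supp\fl{mB}=\Supp B$. Then $\varphi_{m,X}$ is the Iitaka fibration if and only if $\varphi_{m,F}$ is.
\item Let $m\geq2$ and $\{mB\}\leq B$. Then $P_m(X)\neq0$ if and only if $P_m(F)\neq0$. In that case $f$ factors rationally through $\varphi_{m,X}$, and $\varphi_{m,X}|_F$ is birationally equivalent to $\varphi_{m,F}$. If also $m\leq l$, then every section of $\fl{m(K_F+B|_F)}$ extends to $X$.
\end{enumerate}
\end{theorem}

The conditions on $mB$ hold for all $m\geq2$ if the coefficients of $B$ lie in $\Phi_{\rm st}$, and in particular if $B=0$. The fibration can also be required to satisfy the non-klt condition of Theorem \ref{wang}; see Remark \ref{recover}.

Let $r(X,B)$ be the least integer $r\geq2$ such that $\varphi_{m,X}$ is the Iitaka fibration for every multiple $m\geq r$ of $b(X)$. Theorem \ref{main} gives the lifting principle in the following sharp form, where vertical lc places are allowed.

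\begin{theorem}\label{lifting}
Let $\Phi\subset[0,1]\cap\Q$ be a DCC set containing $\Phi_{\rm st}$. Let $\mathcal C$ be the class of smooth projective varieties, or of projective klt pairs with coefficients in $\Phi$, or of projective lc pairs with coefficients in $\Phi$. Let $r_{n,d}$ be the maximum of $r(X,B)$ over the members of $\mathcal C$ of dimension $n$ and Kodaira dimension $d$.

For $2\leq d\leq n$ there is a constant $K$ such that every member of $\mathcal C$ with $\dim X=n$, $\kappa(X)=d$ and $\Ivol(X)>K$ satisfies
$$r(X,B)\leq r_{n-1,d-1}.$$
Equality holds for members of arbitrarily large Iitaka volume.
\end{theorem}

For smooth varieties with $d=n$ this is the theorem of Chen and Liu. For smooth surfaces one has $r_{2,1}=14$ by Katsura and Ueno \cite{KU85}, which gives the following.

\begin{corollary}\label{fourteen}
There is a constant $K$ such that $|mK_X|$ defines the Iitaka fibration for every $m\geq14$ and every smooth projective threefold $X$ with $\kappa(X)=2$ and $\Ivol(X)>K$. No choice of $K$ allows $14$ to be replaced by $13$.
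\end{corollary}

Wang used Theorem \ref{wang} to bound the fibers of pluricanonical maps of varieties of general type \cite[Theorem 1.7]{Wan25}, improving a theorem of Lacini \cite{Lac23}. This result extends as well.

\begin{theorem}\label{fibers}
Let $n$ and $\Phi$ be as in Theorem \ref{main}. There is a constant $K_0$ with the following property. Let $(X,B)$ be as in Theorem \ref{main}, but of arbitrary Iitaka volume, and let $m\geq2$ satisfy $\{mB\}\leq B$ and $P_m(X)\neq0$. Then on a suitable model $\varphi_{m,X}$ is a morphism whose very general fiber has at most $K_0$ components, each of Iitaka volume at most $K_0$.
\end{theorem}

Both \cite{CL24} and \cite{Liu26} proceed by extending pluricanonical forms of all degrees from $F$ to $X$. In our generality this is impossible, already for smooth threefolds. This is the reason for the integer $l$ in Theorem \ref{main}.

\begin{eg}\label{fermat}
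Let $S=\{x^q+y^q+z^q+w^q=0\}\subset\PP^3$ with $q\geq5$. Let $\mu_q^2$ act on $S$ by scaling $x$ and $y$, and freely on an elliptic curve $E$ by translations. Then $X=(S\times E)/\mu_q^2$ is smooth, and $K_X$ is $\Q$-linearly equivalent to the pullback of $\OO(q-4)$ from $S/\mu_q^2=\PP(1,1,q)$. So $\kappa(X)=2$ and $\Ivol(X)=(q-4)^2/q$. The $m$-canonical forms of $X$ correspond to the forms $\xi$ of degree $m(q-4)$ on $S$ such that $(xy)^m\xi$ is invariant. In particular $P_2(X)=0$.

Suppose that $q-4>K$ and that $f$ satisfies Theorem \ref{main}(1), so that it factors through the Iitaka fibration. If $\dim T=2$, then $F$ is an elliptic curve and its bicanonical form does not extend. If $\dim T=1$, then $F$ lies over a curve on which $\OO(q-4)$ has degree at most $K$. This curve must be a ruling, on which the degree is $(q-4)/q$. But then $F$ is birational to $(S_0\times E)/\mu_q^2$ for a smooth plane section $S_0$ of $S$, and $\Ivol(F)=(q-3)/q$. Hence forms of large degree on $F$ do not all extend.
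\end{eg}

We therefore work one degree at a time, on the base of the Iitaka fibration. In Section \ref{secframes} we replace the non-klt condition of Theorem \ref{wang} by a stronger one, the existence of a \emph{frame}. In Section \ref{secext} a frame is used to show that the negative part of the log canonical divisor is small on $F$, although it need not agree with that of $F$. A single $m$-canonical form has log discrepancies with bounded denominators, and this absorbs the error. The examples in Section \ref{secex} show that the remaining hypotheses on $m$, on lc places and on standard coefficients cannot be dropped.

\section{Preliminaries}

\subsection{Conventions and models}\label{models}
Divisors have rational coefficients, $\{D\}=D-\fl D$, and $H^0(D)$ and $|D|$ mean $H^0(\fl D)$ and $|\fl D|$. A \emph{fibration} is a surjective morphism of smooth projective varieties with connected fibers, possibly birational. We write $D_G$ for $D|_G$. On a point, every divisor is big of volume $1$.

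For $\Delta\geq0$ on a smooth variety $Y$, let $\J(\Delta)$ be the multiplier ideal. A nonzero section $s$ of a line bundle lies in $\J(\Delta)$ if and only if $(Y,\Delta-\dv s)$ is sub-klt. On a log resolution this is a finite set of strict inequalities, so it survives small perturbations of $\Delta$ within a fixed finite-dimensional space of divisors.

Let $\pi:Y\to X$ be a log resolution of an lc pair $(X,B)$, and write $\pi^*(K_X+B)=K_Y+B'$. A \emph{model} is a pair $(Y,B_Y)$ with $B_Y\geq B'$ and $\pi_*B_Y=B$, whose exceptional coefficients lie in $\Phi_{\rm st}$ and equal $1$ only where those of $B'$ do. Passing to a model changes neither the spaces $H^0(m(K_X+B))$, nor the lc places, nor the conditions on $mB$ in Theorem \ref{main}.

\subsection{Adjoint divisors}
\begin{definition}
An \emph{adjoint divisor} on a smooth projective variety $Z$ is a divisor $L=K_Z+C+M$, where $(Z,C)$ is a log smooth klt pair and $M$ is nef. It has \emph{type $(\Psi,p)$} if the coefficients of $C$ lie in $\Psi$ and $pM$ is Cartier. A \emph{Zariski decomposition} is an expression $L=P+N$ with $P$ semiample, $N\geq0$, and $H^0(qP)=H^0(qL)$ for all sufficiently divisible $q$.
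\end{definition}

The restriction of $L$ to a general fiber of a fibration is an adjoint divisor of the same type. On a model $\pi:(Z',C')\to(Z,C)$ we replace $L$ by $K_{Z'}+C'+\pi^*M$, which has the same sections in every degree. If $L$ is big, a positive multiple of $L$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair. By \cite{BCHM}, $L$ then has a finitely generated section ring, and it has a Zariski decomposition on a model. If $P$ is big, the birational morphism defined by $P$ contracts every component of $N$.

In the rest of this subsection, $\Psi$ is a DCC set and $L=K_Z+C+M$ is a big adjoint divisor of type $(\Psi,p)$ with $\dim Z\leq d$.

\begin{theorem}[{\cite[Theorems 1.3 and 8.1]{BZ16}}]\label{BZ}
There are an integer $m_0>0$ and a rational number $e\in(0,1)$, depending only on $d,\Psi,p$, such that $|m_0L|$ is birational and $K_Z+eC+M$ is big.
\end{theorem}

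\begin{lemma}\label{largem}
There is an integer $m_1$, depending only on $d,\Psi,p$, such that $|mL|$ is birational whenever $m\geq m_1$ and $\Supp\{mL\}\subseteq\Supp C$.
\end{lemma}
\begin{proof}
Let $a>0$ be a lower bound for the positive elements of $\Psi$. Then $\{mL\}\leq C/a$, and $L-(1-e)C$ is big. For $m\geq1+\frac1{a(1-e)}+(2d+1)m_0$, the divisor $\fl{mL}-K_Z$ is therefore the sum of $(2d+1)\fl{m_0L}$ and a big divisor. So it is potentially birational, and $|mL|$ is birational by \cite[Lemma 2.3.4]{HMX13}.
\end{proof}

We need Birkar's theorem on the descent of nef divisors to bounded models.

\begin{theorem}[{\cite[Section 1]{Bir21}}]\label{descent}
If $\vol(L)\leq v$, there are a log smooth couple $(\bar Z,\Lambda)$, in a bounded family depending only on $d,\Psi,p,v$, and a birational map $\bar Z\dashrightarrow Z$ with the following properties. The reduced divisor $\Lambda$ contains the exceptional divisors of this map and the birational transform of $\Supp C$. The divisor $M$ descends to a divisor $\bar M$ on $\bar Z$, and $\Lambda-\bar M$ is pseudo-effective.
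\end{theorem}

The next lemma takes the place of an $\epsilon$-lc hypothesis.

\begin{lemma}\label{lct}
There is $c\in(0,1)$, depending only on $d,\Psi,p,v$, with the following property. Suppose that $\vol(L)\leq v$ and that $\Sigma=L+\frac1m\dv\xi\geq0$ for some $m\geq1$ and some rational function $\xi$. Let $E$ be an effective nef divisor such that $\frac cmL-E$ is pseudo-effective. Then $(Z,C-\Sigma+E)$ is sub-klt.
\end{lemma}
\begin{proof}
We may assume that $\dim Z>0$. Take $(\bar Z,\Lambda)$ as in Theorem \ref{descent} and a common resolution $\alpha:Y\to Z$, $\beta:Y\to\bar Z$. Then $\alpha^*M=\beta^*\bar M$. Put $\Theta=-(K_Y+\alpha^*M+\frac1m\dv\xi)$ and $\bar\Theta=\beta_*\Theta$. We have
$$\alpha^*(K_Z+C-\Sigma)=K_Y+\Theta=\beta^*(K_{\bar Z}+\bar\Theta).$$
The coefficients of $\Theta$ lie in $\frac1{mp}\Z$, and they are less than $1$ because $(Z,C)$ is klt. Those of $\bar\Theta$ outside $\Lambda$ are at most $0$. Hence $\bar\Theta\leq(1-\frac1{mp})\Lambda$.

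Put $\bar E=\beta_*\alpha^*E$. Since $E$ is nef, the negativity lemma gives $\alpha^*E\leq\beta^*\bar E$. Since $\beta_*\alpha^*L\leq K_{\bar Z}+\Lambda+\bar M$, the degree of $\beta_*\alpha^*L$ with respect to a suitable very ample divisor is at most a constant $\gamma\geq1$. Take $c<1/(p\gamma)$. Then $mp\bar E$ has degree less than $1$, hence multiplicity less than $1$ everywhere, so $(\bar Z,mp\bar E)$ is klt. Taking a convex combination with the lc pair $(\bar Z,\Lambda)$, we see that $(\bar Z,(1-\frac1{mp})\Lambda+\bar E)$ is klt. Thus $(Y,\Theta+\alpha^*E)$ is sub-klt, as required.
\end{proof}

\subsection{The canonical bundle formula}
We use the existence of good minimal models for projective lc pairs with pseudo-effective log canonical divisor, due to OpenAI and to Hu, Ji and Liu (see \cite[Section 1]{HLS26}). We also use the following result of Hu, Liu and Shen; compare the earlier \cite{OAI26}.

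\begin{theorem}[{\cite[Corollary 1.5(ii) and Theorem 1.6]{HLS26}}]\label{HLS}
Fix $n$ and a DCC set $\Phi\subset[0,1]\cap\Q$.
\begin{enumerate}
\item There is $a>0$ such that $a(K_V+B_V)\sim0$ for every projective lc pair $(V,B_V)$ of dimension at most $n$ with coefficients in $\Phi$ and $K_V+B_V\sim_\Q0$.
\item Let $g:X'\to Z$ be a contraction of relative dimension at most $n$ and $B'$ a divisor such that the geometric generic pair is effective and lc. Suppose that $K_{X'}+B'+\frac1b\dv\psi=g^*L$, and let $\mathbf M$ be the associated moduli b-divisor. Then $p\mathbf M$ is b-Cartier for some $p$ depending only on $n$ and $b$.
\end{enumerate}
\end{theorem}

The construction below is that of Fujino and Mori \cite[Section 4]{FM00}. We go through it in order to keep track of fractional parts.

\begin{proposition}\label{cbf}
Given $n$ and $\Phi$, there are a DCC set $\Psi$ and an integer $p$ with the following property. Let $(X,B)$ be as in Theorem \ref{main}, of arbitrary Iitaka volume, and put $b=b(X)$. On a suitable model, the Iitaka fibration is a fibration $g:X\to Z$, where $Z$ dominates any prescribed model of the base. Moreover, $Z$ carries a big adjoint divisor $L=K_Z+C+M$ of type $(\Psi,p)$ such that the following hold for every positive multiple $m$ of $b$.
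\begin{enumerate}
\item There is an inclusion $g_*\OO_X(\fl{m(K_X+B)})\subseteq\OO_Z(\fl{mL})$, compatible with multiplication and bijective on global sections.
\item If $\{mB\}\leq\gamma B$ with $\gamma\geq1$, then $\{mL\}\leq\gamma C$. In particular, $\Supp\{mL\}\subseteq\Supp C$ always holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Begin with a model on which $g$ is a fibration. Let the rational function $\psi$ generate $H^0(b(K_X+B))$ on the generic fiber, and put $\Xi=K_X+B+\frac1b\dv\psi$. For a prime divisor $Q\subset Z$, let $\ell_Q$ be the minimum of $\ord_D\Xi/\ord_Dg^*Q$ over the prime divisors $D$ with $g(D)=Q$. Put $L=\sum\ell_QQ$ and $R=\Xi-g^*L$. Then $R$ is effective over the complement of a subset of codimension two, and it has Iitaka dimension $0$ on the generic fiber. So $(X,B-R)\to Z$ is an lc-trivial fibration.

Let $t_Q$ be the lc threshold of $g^*Q$ for $(X,B-R)$ over the generic point of $Q$. Put $C=\sum(1-t_Q)Q$ and $M=L-K_Z-C$. Then $M$ is the trace of the moduli b-divisor $\mathbf M$, and it is nef once $Z$ is high enough \cite{Amb04,FG14}. The numbers $\ell_Q$ and $t_Q$ do not change on passing to higher models, so we may also assume that $C$ has simple normal crossing support. By flattening, we may assume that each divisor on $X$ whose image in $Z$ has codimension at least two is exceptional over the model we began with.

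A local section of $g_*\OO_X(\fl{m(K_X+B)})$ has the form $\psi^{m/b}g^*\xi$, where $\dv g^*\xi+m\Xi\geq0$. Over the generic point of $Q$ this condition says that $\ord_Q\xi+m\ell_Q\geq0$. Exceptional divisors impose no conditions on global sections. This proves (1) and shows that $L$ is big.

Fix $Q$, and let $D$ compute $\ell_Q$. Put $u=\ord_Dg^*Q$ and $a=\ord_DB$. Since $\ord_DR=0$, we have
\begin{equation}\label{congr}
u\ell_Q-a\in\tfrac1b\Z,\qquad a+ut_Q\leq1.
\end{equation}
Also $t_Q>0$, because there are no vertical lc places. So $(Z,C)$ is a klt pair. The number $u\{m\ell_Q\}$ is less than $u$ and is congruent to $ma$ modulo $\Z$. If $\{ma\}\leq\gamma a$, it follows that
$$u\{m\ell_Q\}\leq u-1+\{ma\}\leq\gamma(u-1+a)\leq\gamma u(1-t_Q).$$
This proves (2).

The geometric generic fiber has a good minimal model. Hence finitely many steps of a $(K_X+B)$-MMP over $Z$ with scaling contract the horizontal part of $R$. Theorem \ref{HLS}, applied to the resulting generic fiber and to the pushforward of $B-R$, bounds $b$ and gives a uniform multiple $p$ of $b$ such that $pM$ is Cartier. Then $\ell_Q+t_Q\in\frac1p\Z$. By \eqref{congr}, $t_Q=(i/p-a)/u$ for some integer $1\leq i\leq p$. Since $a\in\Phi\cup\Phi_{\rm st}$, the numbers $1-t_Q$ lie in a fixed DCC set $\Psi$.
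\end{proof}

\begin{remark}
Theorem \ref{HLS} and the good minimal model theorem are used only in the last paragraph, to bound $p$. Without them, Theorems \ref{main} and \ref{fibers} hold with $n$ replaced, as a parameter of the constants, by $\kappa(X)$ and a multiple $p$ of $b$ such that $p\mathbf M$ is b-Cartier. One can take $p=1$ if $\kappa(X)=n$. One can take $p=12$ if $X$ is smooth, $B=0$ and $\kappa(X)=n-1$. These cases, which include Corollary \ref{fourteen}, are thus independent of those recent preprints.
\end{remark}

\section{Fibrations with frames}\label{secframes}

\subsection{Frames}
Let $h:Z\to T$ be a fibration with $j=\dim T\geq1$, and fix a transcendence basis $t_1,\dots,t_j$ of $\C(T)$. For general $y\in T$, the functions $z_i=t_i-t_i(y)$ are local coordinates at $y$ and generate the ideal of $G=h^{-1}(y)$ near $G$. We order the exponents $\alpha\in\Z_{\geq0}^j$ by the lexicographic order of
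$$\phi(\alpha)=(|\alpha|,\alpha_1,\dots,\alpha_{j-1}),\qquad|\alpha|=\alpha_1+\dots+\alpha_j.$$

A nonzero section $\sigma$ of a line bundle $D$ has an initial form along $G$. This is a homogeneous polynomial in $z$ of degree $\ord_G\sigma$, with coefficients in $H^0(D_G)$. Its term $z^\alpha s$ of least exponent is the \emph{leading term} of $\sigma$. We write $\nu(\sigma)=\nu(\dv\sigma)=\alpha$ and $\res(\dv\sigma)=\dv s$. Both $\nu$ and $\res$ are additive, so they extend to effective $\Q$-divisors. We have $|\nu(\Delta)|=\ord_G\Delta$ and $\res\Delta\sim_\Q\Delta_G$. Let $e_1,\dots,e_j$ be the standard basis of $\Z^j$ and $\one=\sum e_i$.

\begin{definition}
Let $L$ be a big divisor on $Z$ and $\varepsilon\in\Q_{>0}$. An \emph{$\varepsilon$-frame} for $L$ along $G$ consists of effective divisors $\Delta_1,\dots,\Delta_j\sim_\Q\varepsilon L$ with $\nu(\Delta_i)=e_i$. We say that $h$ is \emph{$\varepsilon$-framed by $L$} if there is such a frame along a very general fiber.
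\end{definition}

This property is preserved by birational pullback and by increasing $\varepsilon$. It passes from $L$ to $P$ and back in a Zariski decomposition $L=P+N$. If $h$ is $\varepsilon$-framed by $L$ and $L'-\theta L$ is big, where $\theta\in\Q_{>0}$, then $h$ is $(\varepsilon/\theta)$-framed by $L'$. All of this follows from the fact that a fixed divisor does not contain a general fiber.

\begin{theorem}\label{exist}
Given $d\geq1$ and a function $\lambda$ with values in $\Q_{>0}$, there are numbers $1=v_0<v_1<\dots<v_d$ with the following property. Let $A$ be an ample $\Q$-Cartier divisor on a normal projective $d$-fold $W$, with $A^d>v_d$. Then there are a resolution $\mu:Z\to W$ and a fibration $h:Z\to T$, with general fiber $G$ of dimension $k<d$, such that $(\mu^*A)^k\cdot G\leq v_k$ and $h$ is $\lambda(k,v_k)$-framed by $\mu^*A$.
\end{theorem}

\subsection{Successive minima}
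Let $V\subset W$ be a subvariety of codimension $j$ which meets the smooth locus. For $\tau\geq0$, let $\mathfrak B_V(\tau)$ be the common zero locus of all $\sigma\in H^0(qA)$ with $\ord_V\sigma>q\tau$, where $qA$ runs through the Cartier multiples of $A$. For $1\leq i\leq j$, let $\epsilon_i(V)$ be the supremum of those $\tau$ for which every component of $\mathfrak B_V(\tau)$ containing $V$ has codimension at least $i$. Then $\epsilon_1(V)\geq\dots\geq\epsilon_j(V)>0$.

When $V$ is a point, these are the successive minima of Ambro and Ito, and \eqref{mink} below is their analog of Minkowski's second theorem \cite{AI20}. The relation with leading exponents at a very general point is studied in \cite{FL25}. We need a version along fibers. The differentiation argument goes back to \cite{EKL95}.

\begin{lemma}\label{minima}
Let $\mu:Z\to W$ be a resolution, $P=\mu^*A$, and $G$ a very general fiber of a fibration $h:Z\to T$. Put $j=\dim T\geq1$, $k=d-j$ and $\epsilon_i(G)=\epsilon_i(\mu(G))$. Then
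\begin{equation}\label{mink}
P_G^k\prod_{i=1}^j\epsilon_i(G)\leq A^d\leq d!\,P_G^k\prod_{i=1}^j\epsilon_i(G),
\end{equation}
and $P$ has an $\varepsilon$-frame along $G$ for every rational $\varepsilon>d!/\epsilon_j(G)$.
\end{lemma}
\begin{proof}
Take $0<\tau_i<\epsilon_i(G)$. For divisible $q$, we can successively choose $\sigma_i\in H^0(qA)$ with $\ord_G\sigma_i>q\tau_i$, not vanishing on any component of $\{\sigma_1=\dots=\sigma_{i-1}=0\}$ that contains $\mu(G)$. Then $\mu(G)$ is a proper component of the intersection of these $j$ divisors, of multiplicity at least $\prod q\tau_i$. B\'ezout's inequality \cite[Chapter 12]{Ful98} gives the first half of \eqref{mink}.

Let $S_q$ be the set of leading exponents of sections of $qP$. We claim that if $\alpha\in S_q$ and $\alpha_i>0$, then $\alpha-e_i\in S_q$. The spaces of sections with leading exponent at least $\alpha$ form a vector bundle over a dense open subset of $T$. Since $G$ is very general, a section with leading exponent $\alpha$ therefore extends to a holomorphic family $\sigma_y\in H^0(qP)$ whose expansion in local coordinates $(t,x)$ is
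$$\sigma_y=\sum_{\beta\geq\alpha}u_\beta(y,x)(t-y)^\beta.$$
The section $\partial\sigma_y/\partial y_i$ of $qP$ has leading term $-\alpha_iu_\alpha(t-y)^{\alpha-e_i}$. This proves the claim.

Let $w_i=\sup\{a/q\mid ae_i\in S_q\}$, the supremum being over $a$ and $q$. By the claim, $S_q\subset\prod[0,qw_i]$. Filtering by leading exponents, we get $h^0(qP)\leq h^0(qP_G)\prod(qw_i+1)$. Hence
\begin{equation}\label{count}
A^d\leq d!\,P_G^k\prod w_i.
\end{equation}
In particular all $w_i$ are positive. Let $w_{(1)}\geq\dots\geq w_{(j)}$ be their decreasing rearrangement. Consider sections with leading exponents $a_1e_1,\dots,a_je_j$, where all $a_i>0$. Their initial forms generate a homogeneous ideal of $\C(G)[z]$ whose initial ideal contains every $z_i^{a_i}$, so this ideal has finite colength. The sections are therefore a system of parameters at the generic point of $G$. Any $i$ of them cut out codimension $i$ there, and so $w_{(i)}\leq\epsilon_i(G)$. With \eqref{count}, this proves the second half of \eqref{mink}.

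Combining these inequalities with the first half of \eqref{mink}, we also get
$$\prod_{i\leq j}\epsilon_i(G)\leq d!\prod w_i\leq d!\,w_{(j)}\prod_{i<j}\epsilon_i(G).$$
So $w_i>1/\varepsilon$ for every $i$. Choose $\sigma\in H^0(qP)$ with $\nu(\sigma)=ae_i$ and $q/a<\varepsilon$. Let $\Delta_i$ be the sum of $\frac1a\dv\sigma$ and an effective divisor $\Q$-linearly equivalent to $(\varepsilon-q/a)P$ that does not contain $G$.
\end{proof}

\subsection{A fibration from a gap}
For rational $\tau$, there is a closed subset $\mathcal B(\tau)\subseteq W\times W$ whose fiber over a very general point $x$ of the first factor is $\mathfrak B_x(\tau)$. Hence $\epsilon_i=\epsilon_i(x)$ does not depend on the very general point $x$. The next lemma is a variant of the arguments of Hwang--Keum \cite{HK03} and Lacini \cite[Section 3]{Lac23}; the use of such fibrations originates in \cite{McK02}.

\begin{lemma}\label{gap}
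Suppose that $\epsilon_{j+1}<\tau$ and $2\tau<\epsilon_j$, where $1\leq j<d$ and $\tau\in\Q$. Then some resolution of $W$ has a fibration onto a $j$-fold whose very general fiber $G$ satisfies $\epsilon_i(G)\geq\epsilon_i-\tau$ for $1\leq i\leq j$.
\end{lemma}
\begin{proof}
The set $\mathfrak B_x(\tau)$ has codimension $j$ at $x$. So $\mathcal B(\tau)$ has a component $R$ that contains the diagonal and whose general fiber $R_x$ has pure codimension $j$. We claim that for very general $x$, every component $V$ of $R_x$ and every $\sigma\in H^0(qA)$,
\begin{equation}\label{diff}
\ord_V\sigma\geq\ord_x\sigma-q\tau.
\end{equation}

Put $a=\ord_x\sigma$, and extend $\sigma$ to a holomorphic family $\sigma(x',\cdot)\in H^0(qA)$ vanishing to order at least $a$ at $x'$. Each derivative in $x'$ of order less than $a-q\tau$ is a section of $qA$ vanishing to order greater than $q\tau$ at $x'$. So it vanishes on $R$. Since $R$ contains the diagonal, its second projection is dominant. This projection is therefore smooth at $(x,y)$ for general $y\in V$, and $y$ is a smooth point of $W$. Take a local analytic section $y'\mapsto(\chi(y'),y')$ with $\chi(y)=x$. By Taylor expansion in $x'$, the function $\sigma(x',y')$ vanishes to order at least $a-q\tau$ along $\{x'=\chi(y')\}$. Setting $x'=x$ gives \eqref{diff}.

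Let $V$ be a component of $R_x$ through $x$. Since $2\tau<\epsilon_j$, it is also a component of $\mathfrak B_x(2\tau)$. A very general point $y\in V$ is very general in $W$, and \eqref{diff} gives
$$R_y\subseteq\mathfrak B_y(\tau)\subseteq\mathfrak B_x(2\tau).$$
The last set coincides with $V$ near $y$, so $V$ is the only component of $R_y$ through $y$. It follows that for general $x$ the set $R_x$ has a unique component $V_x$ through $x$, and that $V_y=V_x$ for general $y\in V_x$. The rational map $x\mapsto[V_x]$ to the Chow variety thus has general fiber $V_x$. Resolving it gives a fibration.

Finally, \eqref{diff} shows that $\mathfrak B_{V_x}(\tau'-\tau)\subseteq\mathfrak B_x(\tau')$ for $\tau'\geq\tau$. A component containing $V_x$ contains $x$, so $\epsilon_i(V_x)\geq\epsilon_i-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Put $\tau_{-1}=v_0=1$. For $k=0,\dots,d-1$, choose a rational number
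$$\tau_k>\max\{2\tau_{k-1},\ 2\cdot d!/\lambda(k,v_k)\}$$
and put $v_{k+1}=2^dd!\,\tau_k^{k+1}$. Lemma \ref{minima}, applied to the identity of a resolution, gives $A^d\leq d!\prod_{i=1}^d\epsilon_i$. Since $A^d>v_d$, there is a least $k<d$ with $\epsilon_{d-k}\geq\tau_k$.

If $k=0$, the identity of a resolution is the required fibration, by Lemma \ref{minima}. If $k>0$, apply Lemma \ref{gap} with $j=d-k$ and $\tau=\tau_{k-1}$. Then $\epsilon_i(G)\geq\epsilon_i/2$ for $i\leq j$, and \eqref{mink} gives
$$P_G^k\leq2^jd!\prod_{i>j}\epsilon_i\leq2^jd!\,\tau_{k-1}^k\leq v_k.$$
Since $\epsilon_j(G)\geq\tau_k/2$, Lemma \ref{minima} provides a $\lambda(k,v_k)$-frame.
\end{proof}

\section{An extension theorem}\label{secext}

\subsection{Sections with a prescribed leading term}
Let $Y=Y_0\supset\dots\supset Y_j$ be smooth projective varieties, each a divisor in the preceding one. For $\Delta\geq0$ on $Y$, put $\Delta^{(0)}=\Delta$ and define inductively
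$$\nu_i(\Delta)=\ord_{Y_i}\Delta^{(i-1)},\qquad\Delta^{(i)}=(\Delta^{(i-1)}-\nu_i(\Delta)Y_i)|_{Y_i}.$$
Write $\nu_\bullet=(\nu_1,\dots,\nu_j)$. For a nonzero section $\sigma$, define $\nu_\bullet(\sigma)$ and the section $\sigma^{(j)}$ on $Y_j$ in the same way. For earlier uses of these flag valuations together with multiplier ideals, see \cite{KL17}.

\begin{lemma}\label{flag}
Let $D$ be a Cartier divisor on $Y$ and $a\in\Z_{\geq0}^j$. Put $D^{(0)}=D$ and $D^{(i)}=(D^{(i-1)}-a_iY_i)|_{Y_i}$, and let $0\neq s\in H^0(D^{(j)})$. Let $\mathcal P$ be a rational polytope of effective divisors such that $a+\one$ lies in the interior of $\nu_\bullet(\mathcal P)$. Suppose that for every $\Delta\in\mathcal P$, the divisor $D-K_Y-\Delta$ is ample and $s\in\J(\Delta^{(j)})$.

Then there is $\sigma\in H^0(D)$ with $\nu_\bullet(\sigma)=a$ and $\sigma^{(j)}=s$, which lies in $\J(\Delta)$ for some rational $\Delta\in\mathcal P$.
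\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\mathcal P'$ be the slice of $\mathcal P$ where $\nu_1=a_1+1$. For $\Delta\in\mathcal P'$ we have
$$D^{(1)}-K_{Y_1}-\Delta^{(1)}\equiv(D-K_Y-\Delta)|_{Y_1}.$$
So the hypotheses hold on $Y_1$ for the polytope $\{\Delta^{(1)}\mid\Delta\in\mathcal P'\}$. We obtain a rational $\Delta\in\mathcal P'$ and a section $s_1$ of $D^{(1)}$, lying in $\J(\Delta^{(1)})$, which has valuation $(a_2,\dots,a_j)$ and induces $s$.

Let $\rho:\tilde Y\to Y$ be a log resolution of $Y_1$ and of all members of $\mathcal P$, with induced map $\rho_1:\tilde Y_1\to Y_1$ on the strict transform. Put $\tilde D=\rho^*D+K_{\tilde Y/Y}-\fl{\rho^*\Delta}$. Then $H^1(\tilde D)=0$ by Kawamata--Viehweg vanishing, and
$$(\tilde D+\tilde Y_1)|_{\tilde Y_1}=\rho_1^*D^{(1)}+K_{\tilde Y_1/Y_1}-\fl{\rho_1^*\Delta^{(1)}}.$$
So $s_1$ lifts to a section of $\tilde D+\tilde Y_1$. This gives $\sigma\in H^0(D-a_1Y_1)$ restricting to $s_1$.

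The sub-pair $(Y,\Delta-\dv\sigma)$ has log discrepancy $0$ along $\tilde Y_1$ and positive log discrepancy along every other prime divisor of $\tilde Y$. Move $\Delta$ slightly toward a member of $\mathcal P$ with $\nu_1<a_1+1$. Then all these log discrepancies are positive, that is, $\sigma\in\J(\Delta)$.
\end{proof}

Until the end of Section \ref{secneg}, $h:Z\to T$ is $\varepsilon$-framed by a nef and big divisor $P$. We let $\Delta_1,\dots,\Delta_j$ be a frame along a very general fiber $G$, and put
$$E=2\sum_{i=1}^j\res\Delta_i\sim_\Q2j\varepsilon P_G.$$

\begin{proposition}\label{leading}
Let $\Delta=\Gamma+\sum c_i\Delta_i$ with $\Gamma\geq0$ and $c_i\in\Q_{>0}$, and suppose that $\nu(\Delta)=\alpha+\one$ with $\alpha\in\Z_{\geq0}^j$. Let $D$ be a Cartier divisor such that $D-K_Z-\Delta-\eta P$ is nef for some $\eta>0$. Then for every nonzero $s\in H^0(D_G\otimes\J(\res\Delta))$ there is $\sigma\in H^0(D)$ with leading term $z^\alpha s$.

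If $G'$ is another general fiber and $\ord_{G'}\Delta>\ord_G\Delta$, we can also arrange that $\ord_{G'}\sigma>|\alpha|$.
\end{proposition}
\begin{proof}
Let $\pi:Y\to Z$ be the blowup of $G$. Let $Y_1=G\times\PP^{j-1}$ be the exceptional divisor, and let $Y_{i+1}\subset Y_1$ be given by $z_1=\dots=z_i=0$. Then $Y_j\cong G$. For every $\Theta\geq0$ on $Z$, we have $\nu_\bullet(\pi^*\Theta)=\phi(\nu(\Theta))$ and $(\pi^*\Theta)^{(j)}=\res\Theta$.

Write $\pi^*P\sim_\Q H+R$ with $H$ ample and $R\geq0$. Let $\mathcal P$ consist of the divisors $\pi^*(\Gamma+\sum c_i'\Delta_i)+\zeta R$. Here $(c_i')$ ranges over a small rational cube centered at $(c_i)$, and $\zeta>0$ is rational and much smaller than the side of the cube. The hypotheses of Lemma \ref{flag} hold for $\pi^*D+K_{Y/Z}$ and
$$a=\phi(\alpha+\one)-\one=\phi(\alpha)+(j-1)e_1.$$
Since $K_{Y/Z}=(j-1)Y_1$ is exceptional, the resulting section comes from some $\sigma\in H^0(D)$, and its leading term is $z^\alpha s$.

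In the last situation, we may assume that $\ord_{G'}\Delta'>|\alpha|+j$ for all $\Delta'\in\mathcal P$. Near $G'$ the section $\sigma$ lies in some $\J(\Delta')$, so $\ord_{G'}\sigma>\ord_{G'}\Delta'-j>|\alpha|$.
\end{proof}

\subsection{The negative part on a fiber}\label{secneg}
Under his hypotheses, Liu proves that the negative part restricts to the negative part of the fiber \cite[Theorem 1.5]{Liu26}. This fails in Example \ref{fermat}. The following inequality needs no boundedness at all.

\begin{lemma}\label{key}
Let $L=K_Z+C+M$ be an adjoint divisor with a Zariski decomposition $L=P'+N$. Suppose that $P'_G$ is big, and that $M+qP'-\eta P$ is nef for some $q\geq0$ and $\eta>2j\varepsilon$. Let $\mu:G\to\bar G$ be the birational contraction defined by $P'_G$. Then:
\begin{enumerate}
\item $P'$ is big and $\mu_*N_G\leq\mu_*E$;
\item $N_G\leq\Sigma+E$ for every $\Sigma\geq0$ on $G$ such that $L_G-\Sigma-E$ is $\mu$-nef.
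\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the multiplier ideal of the coefficientwise maximum of $0$ and $C_G-N_G+E$. Take $q$ large and divisible, and let $\alpha\in\{0,e_1,\dots,e_j\}$. Put
$$D=qL,\qquad\Delta=C+(q-1)N+\sum(\alpha_i+1)\Delta_i.$$
Then $D-K_Z-\Delta\sim_\Q M+(q-1)P'-(j+|\alpha|)\varepsilon P$, so Proposition \ref{leading} applies. Moreover, $\J(\res\Delta)\supseteq\mathfrak a\cdot\OO_G(-qN_G)$, and $qN$ is a fixed divisor of $|qL|$. Consequently, for every nonzero $s\in H^0(qP'_G\otimes\mathfrak a)$, each of $s,z_1s,\dots,z_js$ is the leading term of a section of $qP'$.

Let $x\in G$ be a point at which $\mathfrak a$ is trivial and $\mu$ is a local isomorphism. For $q$ large, $H^0(qP'_G\otimes\mathfrak a)$ generates the $1$-jets of $G$ at $x$. By the preceding paragraph, $H^0(qP')$ generates the $1$-jets of $Z$ at $x$. So $P'$ is big and the morphism it defines is an immersion at $x$. This morphism contracts every component of $N$, hence $x\notin\Supp N$.

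Suppose that a prime divisor of $G$, not contracted by $\mu$, has a larger coefficient in $N_G$ than in $E$. Its coefficient in $C_G-N_G+E$ is less than $1$, so its general point is a point $x$ as above. This is a contradiction, and (1) follows.

In (2), the divisor $\Sigma+E-N_G$ has effective pushforward by (1), and its negative is $\mu$-nef. It is effective by the negativity lemma.
\end{proof}

\begin{corollary}\label{volfiber}
Suppose that $L=P+N$ is a Zariski decomposition of an adjoint divisor. Then $N_G\leq\Sigma+E$ whenever $0\leq\Sigma\sim_\Q L_G$, and $\vol(L_G)\leq(1+2j\varepsilon)^kP_G^k$, where $k=\dim G$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{key} with $P'=P$. Now $E$ is pulled back from $\bar G$, so (2) gives the first assertion. By (1), $H^0(qL_G)\subseteq H^0(q(P_G+E))$ for divisible $q$, which gives the second.
\end{proof}

The next lemma is needed only for coefficients that are not standard.

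\begin{lemma}\label{bigness}
Let $Q$ be an adjoint divisor on $Z$ such that $Q_G$ is big. Then $Q+\eta P$ is big for every rational $\eta>2j\varepsilon$.
\end{lemma}
\begin{proof}
Suppose not. Fix an ample divisor $H$ and put $L_\tau=Q+\eta P+\tau H$. There is $\tau_0\geq0$ such that $L_{\tau_0}$ is pseudo-effective but not big. Since $P$ is nef and big, $L_0$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair whose boundary contains an ample divisor. By \cite[Theorem 1.2, Corollaries 1.1.5 and 1.1.7]{BCHM} and the base point free theorem, $\tau_0$ is rational, and a single birational contraction is a weak lc model on which $L_\tau$ is semiample for all $\tau$ in some interval $[\tau_0,\tau_1]$ with $\tau_1>\tau_0$. Pass to a model that resolves this contraction, and pull back $P$ and $H$. We then have Zariski decompositions $L_\tau=P_\tau+N_\tau$ for rational $\tau\in[\tau_0,\tau_1]$, depending affinely on $\tau$.

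Take $0\leq\Sigma\sim_\Q Q_G$. The divisor
$$(L_\tau)_G-\Sigma-E\sim_\Q(\eta-2j\varepsilon)P_G+\tau H_G$$
is nef and big. For $\tau>\tau_0$ the divisor $P_\tau$ is big, so $(N_\tau)_G\leq\Sigma+E$ by Lemma \ref{key}(2). By continuity this also holds for $\tau=\tau_0$. Hence $(P_{\tau_0})_G\geq(L_{\tau_0})_G-\Sigma-E$ is big. By Lemma \ref{key}(1), $P_{\tau_0}$ is big, a contradiction.
\end{proof}

\subsection{Extension in a fixed degree}
\begin{theorem}\label{extension}
Fix $d$, $p$, $v$, a DCC set $\Psi$ and an integer $m\geq2$. There is $\varepsilon\in\Q_{>0}$ with the following property. Let $L=K_Z+C+M$ be a big adjoint divisor of type $(\Psi,p)$ with $\dim Z\leq d$. Let $h:Z\to T$ be $\varepsilon$-framed by $L$, with very general fiber $G$ and $\vol(L_G)\leq v$. Assume that either
\begin{enumerate}
\item[(a)] $\{mL\}\leq C$, or
\item[(b)] $\{mL\}\leq\frac m2C$ and $\fl{mL_G}$ is big.
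\end{enumerate}
Then $H^0(mL)\to H^0(mL_G)$ is surjective. If these spaces are nonzero, $h$ factors rationally through the map defined by $|mL|$.
\end{theorem}
\begin{proof}
Enlarge $\Psi$ to contain $\Phi_{\rm st}$, and pass to a model with a Zariski decomposition $L=P+N$. Give each exceptional divisor the coefficient $1-1/q$, where $q$ is a large multiple of $p$. Its coefficient in $mL$ then lies in $\frac1q\Z$, so (a) and (b) are preserved. Let $j=\dim T$, let $\Delta_1,\dots,\Delta_j$ be an $\varepsilon$-frame for $P$ along $G$, and define $E$ as before.

In Steps 1 and 2 we assume (a), and take $\varepsilon\leq c/(3dm^2)$ with $c$ as in Lemma \ref{lct}.

\smallskip
\emph{Step 1: surjectivity.} Put $D=\fl{mL}$ and $\Gamma=C-\{mL\}+(m-1)N\geq0$. Then
\begin{equation}\label{adj}
D=K_Z+\Gamma+M+(m-1)P.
\end{equation}
We claim that if $0\leq E'\sim_\Q\rho P_G$ with $\rho\leq(2j+1)\varepsilon$, then
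\begin{equation}\label{all}
H^0(D_G\otimes\J(\Gamma_G+E'))=H^0(D_G).
\end{equation}
A nonzero section $s$ of $D_G$ has divisor $m\Sigma-\{mL_G\}$, where $\Sigma=L_G+\frac1m\dv\xi\geq0$ for a rational function $\xi$. By Corollary \ref{volfiber},
\begin{align*}
\Gamma_G+E'-\dv s&=C_G+(m-1)N_G-m\Sigma+E'\\
&\leq C_G-\Sigma+(m-1)E+E'.
\end{align*}
Here $(m-1)E+E'\sim_\Q\rho'P_G$ with $\rho'\leq(2jm+1)\varepsilon\leq c/m$. By Lemma \ref{lct} on $G$, the right side is sub-klt. This proves \eqref{all}.

Note that $(2j+1)\varepsilon<1\leq m-1$. By \eqref{adj} and \eqref{all}, Proposition \ref{leading} applies to $\Gamma+\sum\Delta_i$ with $\alpha=0$. It shows that every section of $D_G$ extends.

\smallskip
\emph{Step 2: separation of fibers.} Suppose that $H^0(D)\neq0$ and that $h$ does not factor through the map $\varphi$ defined by $|D|$. Then there are points $x,x'$, each very general in $Z$, such that $\varphi(x)=\varphi(x')$ and the fibers $G\ni x$ and $G'\ni x'$ are distinct. Neither point is a base point of $|D|$, and $\varphi$ is smooth over its image at both. Hence
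\begin{equation}\label{sameorder}
\ord_x\sigma=\ord_{x'}\sigma\quad\text{for all }\sigma\in H^0(D).
\end{equation}

Put $\delta(\Theta)=\ord_{G'}\Theta-\ord_G\Theta$. Consider the $2j$ members of frames along $G$ and $G'$, together with one more effective divisor $\Q$-linearly equivalent to $\varepsilon P$ which contains $G'$ but not $G$. The latter exists because $P$ is big. Among these $2j+1$ divisors, let $\Theta$ maximize $|\delta|$. Exchanging $x$ and $x'$ if necessary, we may assume that $\delta(\Theta)>0$. Let $\Delta_i$ be the chosen frame along the fiber now called $G$. Choose $c_i\in(0,1]$ so that
$$\Delta=\Gamma+(j+1)\Theta+\sum c_i\Delta_i$$
has integral valuation $\nu(\Delta)=\alpha+\one$. Then $\delta(\Delta)\geq(j+1)\delta(\Theta)-j\delta(\Theta)>0$.

Take $s\in H^0(D_G)$ with $s(x)\neq0$. By \eqref{adj}, \eqref{all} and Proposition \ref{leading}, there is $\sigma\in H^0(D)$ with leading term $z^\alpha s$ and $\ord_{G'}\sigma>|\alpha|$. Then $\ord_x\sigma=|\alpha|<\ord_{x'}\sigma$, contradicting \eqref{sameorder}.

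\smallskip
\emph{Step 3: case (b).} Put $C'=C-\frac1m\{mL\}$ and $L'=K_Z+C'+M=\frac1m\fl{mL}$. Then $C'\geq C/2$, the coefficients of $C'$ lie in the finite set $\Psi'=\frac1{mp}\Z\cap[0,1)$, and $L'_G$ is big. Let $e$ be given by Theorem \ref{BZ} for $d,\Psi',p$. Put $Q=K_Z+eC'+M$ and $\theta=(1-e)/2$, and assume that $\varepsilon<\theta/(4d)$.

Since $Q_G$ is big, $Q+\frac\theta2L$ is big by Lemma \ref{bigness}. Moreover, $(1-\theta)eC'+\theta C\leq(e+2\theta)C'=C'$. Therefore
$$L'\geq(1-\theta)Q+\theta L=(1-\theta)\Bigl(Q+\frac\theta2L\Bigr)+\frac{\theta(1+\theta)}2L.$$
So $L'-\frac\theta2L$ is big, and $h$ is $(2\varepsilon/\theta)$-framed by $L'$. Now $L'$ has type $(\Psi',p)$ and satisfies $\vol(L'_G)\leq v$ and $\{mL'\}=0$. For $\varepsilon$ small in terms of $d,p,v,m$, case (a) applies to $L'$. Since $mL'=\fl{mL}$, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
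\begin{proof}[Proof of Theorem \ref{main}]
Take $\Psi$ and $p$ from Proposition \ref{cbf}, and take $m_1>l$ as in Lemma \ref{largem} for dimensions at most $n$. Choose $\lambda(k,v)\leq1/(2n)$ so small that Theorem \ref{extension} holds with $\varepsilon=\lambda(k,v)$ for the data $n,p,2^nv,\Psi$ and for every $2\leq m<m_1$. For each $d\leq n$, Theorem \ref{exist} gives numbers $v_0<\dots<v_d$. Let $K$ be $2^n$ times the largest of all these numbers.

Let $(X,B)$ be as in the theorem, and put $d=\kappa(X)$ and $b=b(X)$. By Proposition \ref{cbf}, a truncation of its log canonical ring is the section ring of a big adjoint divisor, so it is finitely generated. Its Proj is a normal $d$-fold $W$ with an ample $\Q$-Cartier divisor $A$ such that $A^d=\Ivol(X)>v_d$. Apply Theorem \ref{exist} to $(W,A)$. Then choose $g:X\to Z$ and $L$ as in Proposition \ref{cbf}, with $Z$ dominating the resolution so obtained.

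We get a Zariski decomposition $L=P+N$, where $P$ is the pullback of $A$. We also get a fibration $h:Z\to T$, of relative dimension $k<d$, which is $\lambda(k,v_k)$-framed by $L$. By Corollary \ref{volfiber}, its very general fiber $G$ satisfies
$$\vol(L_G)\leq2^kP_G^k\leq2^nv_k\leq K.$$
Put $f=h\circ g$ and $F=g^{-1}(G)$. If $b$ does not divide $m$, then $P_m(X)=P_m(F)=0$. If $b$ divides $m$, then Proposition \ref{cbf}(1) and generic base change give
\begin{equation}\label{chain}
H^0(mL)=H^0(m(K_X+B))\to H^0(m(K_F+B|_F))\subseteq H^0(mL_G),
\end{equation}
and the composite is restriction to $G$. Since $L$ is big, $F\to G$ is the Iitaka fibration of $F$. Thus $\kappa(F)=k$, $b(F)=b$ and $\Ivol(F)\leq\vol(L_G)$. This proves (1). We also see that if $\varphi_{m,X}$ is the Iitaka fibration, then so is $\varphi_{m,F}$.

For (2) and (3), we may assume that $b$ divides $m$. If $m\geq m_1$, then $|mL|$ is birational by Lemma \ref{largem} and Proposition \ref{cbf}(2), and all assertions hold. Suppose that $2\leq m<m_1$.

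If $\{mB\}\leq B$, then $\{mL\}\leq C$. By Theorem \ref{extension}(a), the composite in \eqref{chain} is surjective, and $h$ factors through the map defined by $|mL|$ whenever $P_m(X)\neq0$. A nonzero section on $X$ does not vanish on $F$. This proves (3).

Finally, let $\Supp\fl{mB}=\Supp B$, and suppose that $\varphi_{m,F}$ is the Iitaka fibration. Since $\{x\}\leq x/2$ for $x\geq1$, we have $\{mB\}\leq\frac m2B$, and hence $\{mL\}\leq\frac m2C$. By \eqref{chain}, $|mL_G|$ is birational, so $\fl{mL_G}$ is big. By Theorem \ref{extension}(b), $|mL|$ separates the fibers of $h$ and is birational on $G$. So it is birational, which proves (2).
\end{proof}

\begin{remark}\label{recover}
The members of an $\varepsilon$-frame have order $1$ along $G$, and $G$ is a component of their intersection. Average many general members of the $\Q$-linear system they span, and multiply by $j=\dim T$. This gives $0\leq D\sim_\Q j\varepsilon(K_X+B)$ such that $F$ is a component of the non-klt locus of $(X,B+D)$. The function $\lambda$ above can be decreased at will. So for smooth varieties of general type we recover Theorem \ref{wang}, whose first alternative is the case $k=0$.
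\end{remark}

\section{Proofs of Theorems \ref{lifting} and \ref{fibers}}
\begin{proof}[Proof of Theorem \ref{lifting}]
We first remove the vertical lc places. Take a model on which the Iitaka fibration $g:X\to Z$ is a morphism. The images of the vertical strata of $\fl B$ lie in a proper closed subset of $Z$. Pass to a higher model on which the preimage of this subset is a divisor having simple normal crossings with $B$. Then every vertical stratum lies in the vertical part $V$ of $\fl B$.

The pair $(X,B-\frac1qV)$ belongs to $\mathcal C$, and all of its lc places dominate $Z$. Since $V$ is vertical, $\gamma(K_X+B)-V$ is $\Q$-linearly equivalent to an effective divisor for some $\gamma>0$. So for large $q$ this pair has the same Iitaka fibration and index as $(X,B)$, and its Iitaka volume tends to that of $(X,B)$ as $q\to\infty$. Clearly $r(X,B)\leq r(X,B-\frac1qV)$. It is therefore enough to bound $r$ for pairs without vertical lc places. In particular, $r_{n,d}$ is finite by Proposition \ref{cbf} and Lemma \ref{largem}.

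Let $S$ be a curve of genus at least $3$. Then $|mK_S|$ is very ample for all $m\geq2$. Taking the product with $S$ raises the dimension and the Kodaira dimension by one, and changes neither $b$ nor $r$. Letting the genus grow proves the assertion about equality.

Put $r=r_{n-1,d-1}$, and let $a\in\Phi\cap(0,1)$ if $\mathcal C$ is a class of pairs. Take $\PP^1$ with more than $2/a$ points of coefficient $a$, and form its product with $S^{d-2}$ and an abelian variety of dimension $n-d$. This pair has dimension $n-1$, Kodaira dimension $d-1$ and index $1$. Its $m$-th plurigenus vanishes if $ma<1$. Hence $ra\geq1$. So $\Supp\fl{mB}=\Supp B$ for every member of $\mathcal C$ and every $m\geq r$.

Now let $\Ivol(X)$ be large, and take $f:X\to T$ from Theorem \ref{main}. The fiber $(F,B|_F)$ belongs to $\mathcal C$ and has index $b(X)$. Its product with $S^{\dim T-1}$ has dimension $n-1$ and Kodaira dimension $d-1$, so $r(F,B|_F)\leq r$. By Theorem \ref{main}(2), $r(X,B)\leq r$.
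\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
We keep the notation of Section \ref{secmain}, choosing $Z$ so that $|mL|$ defines a morphism $\varphi$. If $\Ivol(X)\leq K$, we let $G=Z$. In both cases $\vol(L_G)\leq K$. If $m\geq m_1$, then $\varphi_{m,X}$ is the Iitaka fibration and there is nothing to prove. Assume that $m<m_1$.

By Theorem \ref{main}(3), a very general fiber of $\varphi$ is a very general fiber of $\varphi|_G$. Let $V_1,\dots,V_s$ be its components. The components of the fiber of $\varphi_{m,X}$ are the varieties $g^{-1}(V_i)$. As in \eqref{chain}, their Iitaka volumes are at most $\vol(L|_{V_i})$. Also $\vol(L|_{V_i})\geq m_0^{-n}$ by Theorem \ref{BZ}. So it suffices to bound $\sum\vol(L|_{V_i})$. The estimate below is a counterpart of \cite[Lemma 2.4]{Lac23}.

Put $k=\dim G$ and $a=\dim\varphi(G)$. Let $H$ be the pullback to $G$ of a hyperplane, so that $mL_G-H$ is linearly equivalent to an effective divisor. Run an MMP for the big adjoint divisor $L_G+(2k+1)H$ \cite[Lemma 4.4]{BZ16}. By the bound on the length of extremal rays, every step is $H$-trivial. Hence $\varphi$ descends to the minimal model. Let $\hat L$ and $\hat H$ be the nef pushforwards of $L_G+(2k+1)H$ and of $H$. The $V_i$ are replaced by their minimal models, so
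\begin{align*}
\sum_i\vol(L|_{V_i})&\leq\hat L^{k-a}\cdot\hat H^a\leq(\hat L+\hat H)^k\\
&=\vol(L_G+(2k+2)H)\leq\bigl(1+(2n+2)m_1\bigr)^nK.\qedhere
\end{align*}
\end{proof}

\section{Examples}\label{secex}
\begin{eg}[The range of $m$]
Hyperelliptic curves of large genus show that Theorem \ref{main}(2) fails for $m=1$. The line $\PP^1$ with many points of coefficient $a<1/m$ shows that it fails without the condition $\Supp\fl{mB}=\Supp B$. In both cases $F$ would have to be a point.
\end{eg}

\begin{eg}[Vertical lc places and standard coefficients]
Let $X\to\PP^1$ be a minimal elliptic surface with a section $S$, a fiber $E$ and $\chi(\OO_X)=q\geq3$. Then $K_X\sim(q-2)E$, $S^2=-q$ and $\vol(K_X+S)=(q-2)^2/q$. Since $(K_X+S)\cdot S<0$, the curve $S$ is fixed in $|3(K_X+S)|$. The moving part has degree at most $2$ on $E$, so it is not birational.

For large $q$, the only fibers of bounded volume are points and the curves $E$, and on these the $3$-canonical map of the pair is birational. So Theorem \ref{main} fails if vertical lc places are allowed. Since $r\leq3$ for all curves of log general type with reduced boundary, Theorem \ref{lifting} fails for lc pairs with $\Phi=\{0,1\}$. Contracting $S$ shows that it fails for klt pairs with $\Phi=\{0\}$.
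\end{eg}

\begin{eg}[Dependence on the dimension]
Keep the notation of Example \ref{fermat}. Let $V\subset\PP^{q-1}$ be the Fermat hypersurface of degree $q$, and let $(\zeta_1,\zeta_2)\in\mu_q^2$ multiply one of its coordinates by $\zeta_1\zeta_2$. The smooth variety $X=(S\times V\times E)/\mu_q^2$ has $\kappa(X)=2$ and $\Ivol(X)=(q-4)^2/q$. Its bicanonical forms correspond to the forms $\xi$ of degree $2q-8$ on $S$ such that $(xy)^4\xi$ is invariant. The only such form, up to a scalar, is $(xy)^{q-4}$. Thus $P_2(X)=1$, which is incompatible with the conclusion of Theorem \ref{main}(3). So the constants in Theorems \ref{main} and \ref{fibers} cannot be chosen to depend on $\kappa(X)$ instead of $\dim X$.
\end{eg}

\end{document}
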